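\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\ML}{Martin-L\"{o}f}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Stochastic Reals that Compute No Random Real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Mises--Wald--Church stochastic real of intrinsic density $1/2$ that computes no Kurtz random real. For every $\theta>0$, each of its effectively selected subsequences is eventually within Hamming distance $\theta\sqrt n$ of a \ML\ random real, and so obeys the law of the iterated logarithm. No computable bound that is $o(\sqrt n)$ can take the place of $\theta\sqrt n$. We also show that there are arbitrarily slow-growing diagonally noncomputable functions that compute no stochastic real and no real of intrinsic density strictly between $0$ and $1$.
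\end{abstract}

\maketitle

\section{Introduction}

In 1919, von Mises \cite{vonMises} proposed that a binary sequence be called random if the law of large numbers holds in all of its admissibly selected subsequences. Church \cite{Church} took the admissible selections to be the computable ones, and the resulting sequences are now called \emph{stochastic}. By then Ville \cite{Ville} had found a defect in the proposal: a sequence can satisfy any countable family of selection rules and still violate the law of the iterated logarithm. Van Lambalgen \cite{vanLambalgen} and Shen \cite{Shen} later obtained stochastic sequences that are not random by tossing coins whose biases tend slowly to zero.

These examples leave open whether stochasticity is weaker than randomness in computational strength. A sequence that is random for a computable sequence of slightly biased coins has the Turing degree of a \ML\ random real, by the theorem of Levin and Kautz (see \cite{DH}). Stochastic sequences can also be built in any high degree, and some of these compute no \ML\ random real. However, Nies, Stephan, and Terwijn \cite{NST} showed that every high degree contains a computably random real. So one may ask whether every stochastic real computes a Schnorr random real, or at least a Kurtz random one.

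The same problem arises for \emph{intrinsic density}, the form of stochasticity introduced by Astor \cite{Astor1} in 2015. In 2018, Astor \cite{Astor2} proved that the degrees of infinite, coinfinite sets that have an intrinsic density are the degrees that are high or compute a diagonally noncomputable ($\DNC$) function. The sets he produces in these degrees have density $0$. For density $1/2$, his theorem gives a necessary condition, and computing a Schnorr random real is a sufficient one. To our knowledge, it was not known whether either condition is exact.

We answer these questions negatively. Our main result, Theorem~\ref{thm:main}, gives a real $X$ that is Mises--Wald--Church stochastic, has intrinsic density $1/2$, and computes no Kurtz random real. Strengthening the definition to meet Ville's objection does not change the answer. For each selected subsequence of $X$ and each $\theta>0$, there is a \ML\ random real that, for all large $n$, differs from the subsequence in at most $\theta\sqrt n$ of the first $n$ places. This is sharp, since a computable bound of size $o(\sqrt n)$ would let us recover a \ML\ random real by taking majorities (Theorem~\ref{thm:sharp}). The threshold $\sqrt n$ appears in work of Kjos-Hanssen \cite{KH}, who studied the recovery of randomness from a corrupted random real by a single functional. In the other direction, Theorem~\ref{thm:dnc} shows that no order function is slow enough to make all the $\DNC$ functions below it compute stochastic reals.

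The closest earlier results concern effective dimension. Greenberg and Miller \cite{GM} constructed a real of effective Hausdorff dimension $1$ that computes no \ML\ random real, and Khan and Miller \cite{KM} one that computes no Kurtz random real. Both reals are obtained from a reduction that works for every sufficiently slow-growing $\DNC$ function. By Theorem~\ref{thm:dnc}, there is no such reduction for stochasticity. Our real also improves on these results in their own terms, as the prefix-free complexity of $X\res n$ can be kept above $n-h(n)-O(1)$ for any given order function $h$.

We force with $\Pi^0_1$ classes, in the manner of Jockusch and Soare \cite{JS}. The plan of first deciding totality and then making the image of a functional null comes from the bushy tree forcing of \cite[Section~4]{KM}. In place of bushiness, we require a class to keep its measure bounded away from zero under all small perturbations of a computable measure. The basic step combines two known ideas. One is the observation of Santha and Vazirani \cite{SV} that slightly biasing each input bit suffices to bias an output bit. The other is the pigeonhole argument of Downey, Greenberg, Jockusch, and Milans \cite{DGJM}, which treats finitely many initial segments at once by pairing two output bits. The main difficulty is to find a meaning of ``small'' under which every functional can be defeated while every selected subsequence stays close to random.

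\section{Definitions and probabilistic lemmas}\label{sec:defs}

A \emph{real} is an element of $2^\omega$, and $\lambda$ is the uniform measure. A real is \emph{Kurtz random} if it belongs to no $\Pi^0_1$ class of measure $0$. Every Schnorr random real is Kurtz random. We fix a universal \ML\ test $(U_c)_{c\in\omega}$ with $\lambda(U_c)\le 2^{-c}$, and write $K$ for prefix-free complexity. See \cite{DH} for background.

An \emph{order function} is a computable, nondecreasing, unbounded function from $\omega$ to $\omega\setminus\{0\}$. All functionals are $\{0,1\}$-valued. We use two standard consequences of compactness. If $\Gamma$ is total on a computably bounded $\Pi^0_1$ class $P$, then it agrees on $P$ with a functional that is total on the whole bounded space, and $\Gamma(P)$ is a $\Pi^0_1$ class.

\begin{definition}
A \emph{selection rule} is a partial computable function $s\colon 2^{<\omega}\to\{0,1\}$. If $s$ converges on every proper initial segment of a string $\tau$, then $s[\tau]$ is the string that lists, in order, the bits $\tau(i)$ with $s(\tau\res i)=1$. If the strings $s[X\res n]$ are all defined and their lengths are unbounded, then $s[X]$ is their union. Otherwise $s[X]$ is undefined.
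\end{definition}

A real $Z$ has \emph{density} $r$ if $\frac1n\sum_{i<n}Z(i)\to r$. A real $X$ is \emph{Mises--Wald--Church stochastic} if $s[X]$ has density $1/2$ whenever it is defined, and \emph{Church stochastic} if this holds for all total rules $s$. It has \emph{intrinsic density} $r$ if $X\circ\pi$ has density $r$ for every computable permutation $\pi$ of $\omega$.

\begin{definition}
Let $d_n(Z,R)=|\{i<n: Z(i)\ne R(i)\}|$. A real $Z$ is \emph{$\theta$-close to random} if there is a \ML\ random $R$ such that $d_n(Z,R)\le\theta\sqrt n$ for all sufficiently large $n$. It is \emph{close to random} if this holds for every $\theta>0$.
\end{definition}

\ML\ random reals satisfy the law of the iterated logarithm (Vovk \cite{Vovk}), and changing $O(\sqrt n)$ of the first $n$ bits does not affect that law. So a real that is close to random satisfies it too, and in particular has density $1/2$.

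\begin{definition}
A \emph{bias} is a function $a\colon 2^{<\omega}\to\mathbb Q$. Let $|a|_\infty=\sup_\sigma|a(\sigma)|$. If $|a|_\infty\le 1/2$, then $\mu_a$ is the probability measure on $2^\omega$ given by
\[ \mu_a(\sigma1)=\frac{1+a(\sigma)}2\,\mu_a(\sigma),\qquad \mu_a(\sigma0)=\frac{1-a(\sigma)}2\,\mu_a(\sigma), \]
and $\E_a$ is expectation with respect to $\mu_a$. A bias $b$ \emph{lives on} $I\subseteq\omega$ if $b(\sigma)=0$ whenever $|\sigma|\notin I$. We write $b^{\ge\ell}$ for the bias that agrees with $b$ on strings of length at least $\ell$ and is $0$ elsewhere.
\end{definition}

We measure a bias in two ways. The first controls its effect on selected subsequences, and the second its effect on unlikely events.

\begin{definition}
For a bias $b$ and a string $\tau$, let
\[ \norm b=\sup_F\frac1{\sqrt{|F|}}\sum_{\sigma\in F}|b(\sigma)|,\qquad e_b(\tau)=\Bigl(\sum_{i<|\tau|}b(\tau\res i)^2\Bigr)^{1/2}, \]
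where $F$ ranges over the nonempty finite sets of pairwise comparable strings. For an order function $g$, let
\[ \norm b_g=\max\Bigl\{\norm b,\ \sup_\tau\frac{e_b(\tau)}{\sqrt{g(|\tau|)}}\Bigr\}. \]
A bias $a$ is \emph{tame} if it is computable and $\norm{a^{\ge\ell}}\to0$ as $\ell\to\infty$.
\end{definition}

Both norms are countably subadditive, and neither increases when some values of $b$ are replaced by $0$. We have $|b|_\infty\le\norm b\le\norm b_g$, and $\norm b_g\le\norm b_{g'}$ if $g'\le g$. Given a bias $b$ that lives on a specified finite interval and a rational $\eps$, we can decide whether $\norm b_g\le\eps$.

\begin{lemma}[Comparison property]\label{lem:compare}
Suppose that $|a|_\infty,|a'|_\infty\le1/2$.
\begin{enumerate}
\item If $a-a'$ lives on $[0,\ell)$, then $\mu_{a'}(D)\le3^\ell\mu_a(D)$ for every Borel set $D$.
\item If $D$ depends only on the first $\ell$ bits, and $e_{a'-a}(\tau)^2\le t$ for every $\tau$ of length $\ell$, then $\mu_{a'}(D)\le \exp(t)\sqrt{\mu_a(D)}$.
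\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because all transition probabilities lie in $[1/4,3/4]$. For (2), let $L(\sigma)=\mu_{a'}(\sigma)/\mu_a(\sigma)$ and $b=a'-a$. The $\mu_a$-average of $L^2$ over the two immediate extensions of $\sigma$ is
\[ L(\sigma)^2\Bigl(1+\frac{b(\sigma)^2}{1-a(\sigma)^2}\Bigr)\le L(\sigma)^2\exp\bigl(2b(\sigma)^2\bigr). \]
So $L^2\exp(-2e_b^2)$ is a $\mu_a$-supermartingale, and $\E_a[L(X\res\ell)^2]\le\exp(2t)$. Now apply the Cauchy--Schwarz inequality to $\mu_{a'}(D)=\E_a[L(X\res\ell)1_D(X)]$.
\end{proof}

For $m<m'$ and $0<\delta\le1$, define the \emph{score} of a real $Y$ by
\[ W_{m,m',\delta}(Y)=Y(m)-Y(m')+\frac\delta3\Bigl(\frac12-\bigl(Y(m)-Y(m')\bigr)^2\Bigr). \]
The score has absolute value at most $2$ and has mean $0$ under $\lambda$. The next lemma gives the output of a functional a positive mean score above all strings of a given length simultaneously. When the two output bits often differ, a small bias can influence their difference. When they usually agree, the last term of the score supplies the gain.

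\begin{lemma}[Tilting property]\label{lem:tilt}
Let $\Gamma$ be total on $2^\omega$ and let $a$ be a computable bias. Given $\ell,p\in\omega$ and a rational $\delta>0$ with $|a|_\infty+7\delta\le1/2$, we can effectively find $m'>m>p$, a level $\ell'>\ell$, and a bias $b$ living on $[\ell,\ell')$ such that:
\begin{enumerate}
\item $\Gamma^X(m)$ and $\Gamma^X(m')$ depend only on $X\res\ell'$;
\item $e_b(\tau)\le7\delta$ for all $\tau$;
\item $\E_{a+b}[W_{m,m',\delta}(\Gamma^X)\mid X\succ\sigma]\ge\delta/8$ for all $\sigma$ of length $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $m$, we can compute the vector of the $2^\ell$ rationals $\E_a[\Gamma^X(m)\mid X\succ\sigma]$, where $|\sigma|=\ell$. These vectors lie in a fixed cube, so we can find $m'>m>p$ whose vectors differ by at most $\delta/30$ in every coordinate. Choose $\ell'>\ell$ satisfying (1), and let $Z=\Gamma^X(m)-\Gamma^X(m')$.

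We define $b$ separately above each $\sigma$ of length $\ell$. Fix such a $\sigma$. All expectations in the rest of the proof are conditioned on $X\succ\sigma$. For $\tau\succeq\sigma$, let $M(\tau)=\E_a[Z\mid X\succ\tau]$. Put $z=M(\sigma)$ and $q=\E_a[Z^2]$. Then $|z|\le\delta/30$.

Let $N$ be the martingale $M$, started at $\sigma$ and stopped as soon as the sum of its squared increments is at least $1$. Write $N_*=N(X\res\ell')$, and let $V$ be the sum of the squared increments of $N$ along $X$. Each increment has absolute value at most $2$, so $V\le5$. Let
\[ v=\E_a[(N_*-z)^2]=\E_a[V]. \]
If $V<1$, then the martingale is never stopped and $N_*=Z$. Above a string where it is stopped, the conditional variance of $Z$ is at most $1$. By Markov's inequality, the probability that $V\ge1$ is at most $v$. Hence
\[ q-z^2=v+\E_a[(Z-N_*)^2]\le2v. \]

Now let $L=1+\delta(N-z)$. Since $\delta\le1/14$, this is a $\mu_a$-martingale with values in $[1/2,3/2]$, and $L(\sigma)=1$. For $\tau\succeq\sigma$ with $|\tau|<\ell'$, set
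\[ b(\tau)=(1+a(\tau))\frac{L(\tau1)-L(\tau)}{L(\tau)}=-(1-a(\tau))\frac{L(\tau0)-L(\tau)}{L(\tau)}. \]
Conditioned on $\sigma$, the measure $\mu_{a+b}$ has density $L(X\res\ell')$ with respect to $\mu_a$. For both $i=0$ and $i=1$ we have $|b(\tau)|\le3\delta|N(\tau i)-N(\tau)|$. Thus $e_b^2\le45\delta^2$, which gives (2).

Finally,
\[ \E_{a+b}[Z]=z+\delta\,\E_a[Z(N_*-z)]=z+\delta v\ge z+\frac\delta2(q-z^2), \]
while $\E_{a+b}[Z^2]\le3q/2$. So the mean score is at least
\[ z+\frac\delta2(q-z^2)+\frac\delta6-\frac{\delta q}2=\frac\delta6+z-\frac{\delta z^2}2\ge\frac\delta8.\qedhere \]
\end{proof}

\section{Defeating a single functional}

If we apply the tilting property repeatedly with parameters $\delta_k$, then the output fails to be random provided that $\sum_k\delta_k^2=\infty$. We must arrange this while keeping the total bias small, although we have no control over how many input bits each application affects. We therefore work in rounds. The biases used in a round will be tiny compared with the reciprocal of the number of bits used in all earlier rounds.

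\begin{theorem}\label{thm:single}
Let $\Gamma$ be total on $2^\omega$, let $a$ be a computable bias, let $g$ be an order function, and let $\eps>0$ be a rational with $|a|_\infty+\eps\le1/2$. There is a computable bias $b$ with $\norm b_g\le\eps$ such that for $\mu_{a+b}$-almost every $X$, the real $\Gamma^X$ is not \ML\ random.
\end{theorem}
\begin{proof}
Let $\gamma=\eps/28$ and $v_{-1}=1$. Round $j\ge0$ proceeds as follows. Choose $u_j\ge4v_{j-1}$ with $g(u_j)\ge j+1$, and let $t_j=2^jv_{j-1}$. Apply Lemma~\ref{lem:tilt} to $a$ and $\Gamma$ a total of $t_j^2$ times, always with $\delta=\gamma/t_j$. The first application starts at level $u_j$, and each later one starts at the level where the previous one ended. Each time, take $p$ larger than all output positions used so far. Let $v_j$ be the level at which the round ends, and let $b_j$ be the sum of the biases it produces.

Then $b_j$ lives on $[u_j,v_j)$. Since the applications use disjoint intervals of levels,
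\begin{equation}\label{eq:round}
|b_j|_\infty\le7\gamma/t_j\qquad\text{and}\qquad e_{b_j}(\tau)\le7\gamma\ \text{ for all }\tau.
\end{equation}
Let $b=\sum_jb_j$. This is a computable bias.

\begin{claim}
$\norm b_g\le\eps$.
\end{claim}
\begin{proof}
If $|\tau|\le u_0$, then $e_b(\tau)=0$. If $u_j<|\tau|\le u_{j+1}$, then
\[ e_b(\tau)^2\le49\gamma^2(j+1)\le\eps^2g(|\tau|). \]

Now let $F$ be a set of $n\ge1$ pairwise comparable strings. At most $v_j$ of them have length less than $v_j$. By \eqref{eq:round} and the Cauchy--Schwarz inequality,
\[ \sum_{\sigma\in F}|b_j(\sigma)|\le7\gamma\min\{\sqrt{v_j},\ \sqrt n,\ n/t_j\}. \]
Let $J\ge0$ be least such that $v_J\ge n$. We use the first bound for $j<J$, the second for $j=J$, and the third for $j>J$. Since $v_j\ge4v_{j-1}$, we have $\sum_{0\le j<J}\sqrt{v_j}\le2\sqrt n$. For $j>J$, we have $n/t_j\le2^{-j}$. Therefore
\[ \sum_{\sigma\in F}|b(\sigma)|\le7\gamma(2\sqrt n+\sqrt n+1)\le\eps\sqrt n.\qedhere \]
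\end{proof}

List the applications of Lemma~\ref{lem:tilt} from all rounds in order. Let the $k^{\text{th}}$ one have parameter $\delta_k$, starting level $\ell_k$, and score $W_k$. Set
\[ S_n(Y)=\sum_{k<n}\delta_kW_k(Y),\qquad A_n=\sum_{k<n}\delta_k^2,\qquad D_n=\{Y:S_n(Y)\ge A_n/16\}. \]
Each round adds $\gamma^2$ to the sum of the $\delta_k^2$, so $A_n\to\infty$. Under $\lambda$, the scores are independent and have mean $0$, so $S_n$ has variance at most $4A_n$. By Chebyshev's inequality, $\lambda(D_n)\le1024/A_n$ for $n\ge1$.

Under $\mu_{a+b}$, let $w_k$ be the conditional expectation of $W_k(\Gamma^X)$ given $X\res\ell_k$. This involves only the values of $b$ chosen in the $k^{\text{th}}$ application, so $w_k\ge\delta_k/8$. Since $W_k(\Gamma^X)$ is determined by $X\res\ell_{k+1}$, the variables $W_k(\Gamma^X)-w_k$ are martingale differences, each of variance at most $4$. Applying Chebyshev's inequality again,
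\[ \mu_{a+b}\{X:\Gamma^X\notin D_n\}\le1024/A_n. \]

Choose a computable sequence $(n_i)$ with $A_{n_i}\ge2^i$. Then $(D_{n_i})$ is a Solovay test. By the Borel--Cantelli lemma, for $\mu_{a+b}$-almost every $X$, the real $\Gamma^X$ lies in all but finitely many of its members.
\end{proof}

\section{A stochastic real that computes no Kurtz random real}

\begin{theorem}\label{thm:main}
For every order function $h$, there is a real $X$ such that:
\begin{enumerate}
\item $s[X]$ is close to random for every selection rule $s$ for which it is defined;
\item $X\circ\pi$ is close to random for every computable injection $\pi\colon\omega\to\omega$;
\item $K(X\res n)\ge n-h(n)-O(1)$;
\item $X$ computes no Kurtz random real.
\end{enumerate}
In particular, $X$ is Mises--Wald--Church stochastic and has intrinsic density $1/2$.
\end{theorem}

Every hyperimmune degree contains a Kurtz random real (see \cite{DH}), so $X$ has hyperimmune-free degree.

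\subsection{The partial order}

\begin{definition}
A $\Pi^0_1$ class $P\subseteq2^\omega$ is \emph{robust} if there are a tame bias $a$, an order function $g$, and rationals $\eps,\eta>0$ such that $|a|_\infty+\eps\le1/2$ and
\[ \mu_{a+b}(P)\ge\eta\quad\text{for every bias $b$ with }\norm b_g\le\eps. \]
We call $(a,g,\eps,\eta)$ a \emph{witness} for $P$.
\end{definition}

Our conditions are the robust classes, ordered by inclusion. They are nonempty and compact, so every decreasing sequence of conditions has nonempty intersection. The first claim provides the initial condition.

\begin{claim}\label{clm:start}
For some $c$, the class $P_0=\{X:(\forall n)\ K(X\res n)\ge n-h(n)-c\}$ is robust.
\end{claim}
\begin{proof}
Let $E_k$ be the set of reals for which the inequality fails at some $n$ with $h(n)=k$. By Kraft's inequality, $\lambda(E_k)\le2^{-k-c}$. If $E_k$ is nonempty, then it depends only on the first $\ell$ bits, where $\ell$ is greatest with $h(\ell)=k$. So if $\norm b_h\le1/2$, then Lemma~\ref{lem:compare}(2) gives
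\[ \sum_k\mu_b(E_k)\le2^{-c/2}\sum_k\exp(k/4)\,2^{-k/2}. \]
The series converges. For large $c$, it follows that $(0,h,1/2,1/2)$ is a witness.
\end{proof}

\subsection{Deciding $\Pi^0_2$ statements}

If removing an open set from $P$ destroys robustness, then an arbitrarily small bias makes the remainder as unlikely as we wish. We can add up infinitely many such biases and still have a tame one.

\begin{claim}\label{clm:decide}
Let $P$ be robust and let $(C_n)_{n\in\omega}$ be uniformly $\Sigma^0_1$ classes. Then either $P\setminus C_n$ is robust for some $n$, or there is a robust $Q\subseteq P\cap\bigcap_nC_n$.
\end{claim}
\begin{proof}
Let $(a,g,\eps,\eta)$ be a witness for $P$, and suppose that no $P\setminus C_n$ is robust. Put $\eta_n=(6^{-n-2}\eta)^2$ and $\ell_0=0$. Given $\ell_n$, search for $\ell_{n+1}>\ell_n$, a bias $b_n$ living on $[\ell_n,\ell_{n+1})$, and a set $G_n$ depending only on the first $\ell_{n+1}$ bits, such that
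\[ \norm{b_n}_g\le2^{-n-2}\eps,\qquad P\setminus C_n\subseteq G_n,\qquad \mu_{a+b_n}(G_n)<3^{-\ell_n}\eta_n. \]
The middle requirement is $\Sigma^0_1$ by compactness, and the other two are decidable.

To see that the search succeeds, note that $(a,g,2^{-n-2}\eps,9^{-\ell_n}\eta_n)$ is not a witness for $P\setminus C_n$. So there is a bias $b$ with $\norm b_g\le2^{-n-2}\eps$ and $\mu_{a+b}(P\setminus C_n)<9^{-\ell_n}\eta_n$. Replace $b$ by $b^{\ge\ell_n}$. By Lemma~\ref{lem:compare}(1), we now have $\mu_{a+b}(P\setminus C_n)<3^{-\ell_n}\eta_n$. Since $P\setminus C_n$ is closed, some clopen superset $G_n$ satisfies the same inequality. Choose $\ell_{n+1}>\ell_n$ so that $G_n$ depends only on the first $\ell_{n+1}$ bits, and obtain $b_n$ by setting $b$ to $0$ from that level on.

Let
\[ a'=a+\sum_nb_n\qquad\text{and}\qquad Q=P\setminus\bigcup_nG_n. \]
Then $Q$ is a $\Pi^0_1$ class contained in every $C_n$. The bias $a'$ is computable, and $\norm{a'-a}_g\le\eps/2$. It is tame, because $\norm{(a'-a)^{\ge\ell_n}}\le2^{-n-1}\eps$. The measure of $G_n$ involves only the values of the bias below level $\ell_{n+1}$, and $a'$ agrees with $a+b_n$ on the levels in $[\ell_n,\ell_{n+1})$. So Lemma~\ref{lem:compare}(1) gives $\mu_{a'}(G_n)<\eta_n$.

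Define an order function by $g'(\ell)=\min\{g(\ell),n+1\}$, where $n$ is least such that $\ell\le\ell_{n+1}$. We check that $(a',g',\eps/2,\eta/2)$ is a witness for $Q$. First, $|a'|_\infty+\eps/2\le1/2$. Now suppose that $\norm b_{g'}\le\eps/2$. Then $\norm{a'-a+b}_g\le\eps$, so $\mu_{a'+b}(P)\ge\eta$. Also, $e_b(\tau)^2\le n+1$ for all $\tau$ of length $\ell_{n+1}$. By Lemma~\ref{lem:compare}(2),
\[ \mu_{a'+b}(G_n)\le\exp(n+1)\sqrt{\eta_n}\le2^{-n-2}\eta. \]
Summing over $n$, we get $\mu_{a'+b}(Q)\ge\eta/2$.
\end{proof}

\subsection{Forcing $\Gamma^X$ to be partial or not Kurtz random}

\begin{claim}\label{clm:kurtz}
Let $P$ be robust and let $\Gamma$ be a functional. There is a robust $Q\subseteq P$ such that $\Gamma^X$ is not a Kurtz random real for any $X\in Q$.
\end{claim}
\begin{proof}
Apply Claim~\ref{clm:decide} to the classes $\{X:\Gamma^X(n){\downarrow}\}$. In the first case, $\Gamma$ diverges at a fixed input throughout a robust subclass, and we are done. So by passing to a robust subclass, we may assume that $\Gamma$ is total on $P$. By modifying $\Gamma$ outside $P$, we may assume that it is total on $2^\omega$.

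Let $C_n=\{X:\Gamma^X\in U_n\}$. Suppose that some $P\setminus C_n$ has a witness $(a,g,\eps,\eta)$, and take $b$ from Theorem~\ref{thm:single}. Then $\mu_{a+b}(P\setminus C_n)\ge\eta>0$, although $\Gamma$ maps every member of $P\setminus C_n$ to a \ML\ random real. This contradicts the choice of $b$.

Claim~\ref{clm:decide} now gives a robust $Q\subseteq P$ with $\Gamma(Q)\subseteq\bigcap_nU_n$. Thus $\Gamma(Q)$ is a $\Pi^0_1$ class of measure $0$.
\end{proof}

\subsection{Forcing subsequences to be close to random}

\begin{claim}\label{clm:select}
Let $P$ be robust, let $s$ be a selection rule, and let $\theta>0$ be rational. There is a robust $Q\subseteq P$ such that for all $X\in Q$, the real $s[X]$ is $\theta$-close to random if it is defined. The same holds with $X\circ\pi$ in place of $s[X]$, for any computable injection $\pi$.
\end{claim}
\begin{proof}
Let $(a,g,\eps,\eta)$ be a witness for $P$. We may assume that $\eps\le\theta/4$. Since $a$ is tame, there is an $\ell$ with $\norm{a^{\ge\ell}}\le\theta/4$. Choose $c$ and $N$ so that
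\[ 2^{-c}+\sum_{n\ge N}\exp\Bigl(\frac\ell2-\frac{\theta\sqrt n}3\Bigr)\le\frac\eta2. \]
Let $A$ be the class of those $X$ for which there is an $R\notin U_c$ with the following property: whenever $\tau\prec X$ and $s[\tau]$ is defined and has length $n\ge N$, we have $d_n(s[\tau],R)\le\theta\sqrt n$. This is the projection of a $\Pi^0_1$ subclass of $2^\omega\times2^\omega$, so it is a $\Pi^0_1$ class. We will show that $\mu_{a+b}(A)\ge1-\eta/2$ whenever $\norm b_g\le\eps$. Then $Q=P\cap A$ is as required, with witness $(a,g,\eps,\eta/2)$.

Fix such a $b$ and put $a'=a+b$. For every $X$ and every set $F$ of at most $n$ positions,
\begin{equation}\label{eq:drift}
\sum_{i\in F}|a'(X\res i)|\le\ell+\theta\sqrt n/2.
\end{equation}
We couple $\mu_{a'}$ with $\lambda$. Let $\zeta_0,\zeta_1,\dots$ be independent and uniformly distributed in $[0,1]$, and define $X$ and $Y$ by
\[ X(i)=1\iff\zeta_i<\frac{1+a'(X\res i)}2,\qquad Y(i)=1\iff\zeta_i<\frac12. \]
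Then $X$ has distribution $\mu_{a'}$. Given $\zeta_0,\dots,\zeta_{i-1}$, the bit $Y(i)$ is fair, and it differs from $X(i)$ with probability $p_i=|a'(X\res i)|/2$.

Call $i$ \emph{selected} if $s(X\res j)$ converges for all $j\le i$ and $s(X\res i)=1$. This event is determined by $\zeta_0,\dots,\zeta_{i-1}$. Let $R$ list the bits of $Y$ at the selected positions, followed by new independent fair bits if there are only finitely many such positions. Each bit of $R$ is fair given the earlier ones, so $R$ has distribution $\lambda$.

Let $F_n$ consist of the first $n$ selected positions, or of all of them if there are fewer than $n$. Let $H_n$ be the number of $i\in F_n$ with $X(i)\ne Y(i)$. Since $1+p_i\le\exp(p_i)$, the products
\[ \prod_{i\in F_n,\ i<t}2^{|X(i)-Y(i)|}\exp(-p_i) \]
form a supermartingale in $t$. By \eqref{eq:drift} and Fatou's lemma, the expectation of $2^{H_n}$ is at most $\exp(\ell/2+\theta\sqrt n/4)$. As $\ln2-1/4>1/3$, Markov's inequality shows that $H_n>\theta\sqrt n$ has probability at most $\exp(\ell/2-\theta\sqrt n/3)$. So with probability at least $1-\eta/2$, we have $R\notin U_c$ and $H_n\le\theta\sqrt n$ for all $n\ge N$. In this event, $R$ witnesses that $X\in A$.

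For an injection $\pi$, let $A$ be the class of those $X$ for which some $R\notin U_c$ satisfies $d_n(X\circ\pi,R)\le\theta\sqrt n$ for all $n\ge N$. The same proof applies, with $R=Y\circ\pi$ and $F_n=\{\pi(0),\dots,\pi(n-1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the class $P_0$ of Claim~\ref{clm:start} and build robust classes $P_0\supseteq P_1\supseteq\cdots$. Along the way, apply Claim~\ref{clm:kurtz} to every functional, and apply Claim~\ref{clm:select}, with every positive rational $\theta$, to every selection rule and every computable injection. There are only countably many of these tasks. Any $X\in\bigcap_nP_n$ satisfies (1)--(4).
\end{proof}

\section{A $\DNC$ function that computes no stochastic real}

A function $f\in\omega^\omega$ is $\DNC$ if $f(e)\ne\varphi_e(e)$ whenever $\varphi_e(e)$ converges. In this section, order functions take values at least $2$.

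\begin{theorem}\label{thm:dnc}
For every order function $h$, there is a $\DNC$ function $f<h$ that computes no Church stochastic real and no real with an intrinsic density strictly between $0$ and $1$.
\end{theorem}

We use the partial order from Khan and Miller's proof of \cite[Theorem~4.2]{KM}. Let $j$ be a function. A tree of strings comparable with $\sigma$ is \emph{$j$-bushy} above $\sigma$ if each of its non-leaves $\tau\succeq\sigma$ has at least $j(|\tau|)$ immediate successors. It is \emph{exactly} $j$-bushy if equality always holds. For a constant $k$, a set of strings is \emph{$k$-big} above $\sigma$ if it contains the leaves of a finite $k$-bushy tree above $\sigma$.

A condition is a triple $p=(\sigma,T,B)$. Here $T$ is a computable tree without leaves that is exactly $j$-bushy above $\sigma$ for some order function $j$. The set $B\subseteq T$ is c.e., is closed under extension in $T$, and is not $j(|\sigma|)$-big above $\sigma$. Let $[p]$ be the set of paths through $T$ with no initial segment in $B$. It is compact and nonempty. The condition $(\sigma',T',B')$ extends $p$ if $\sigma'\succeq\sigma$, $T'\subseteq T$, and $B'\supseteq B\cap T'$. We need three facts from \cite{KM}.
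\begin{enumerate}
\item[(a)] There is a condition $p_0$ whose tree consists of the strings bounded by $h$, such that $[p_0]$ is the set of $\DNC$ functions $f<h$.
\item[(b)] For every functional $\Gamma$, each condition has an extension $p$ such that $\Gamma$ is either total on $[p]$ or divergent at a fixed input throughout $[p]$ \cite[Claim~4.5]{KM}.
\item[(c)] If a union of $t$ sets is $tk$-big above $\sigma$, then one of the sets is $k$-big above $\sigma$. This follows from \cite[Lemma~2.7]{KM}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:dnc}]
Fix a computable sequence $(M_i)$ with $M_i\ge(i+1)(1+\sum_{t<i}M_t)$. Call a real \emph{blockwise constant} if it is constant on each member of some computable sequence of finite sets $F_i$ with $|F_i|=M_i$ and $\max F_i<\min F_{i+1}$.

Suppose that we read such a real along $\bigcup_iF_i$. At the end of $F_i$, the frequency of ones is within $1/(i+1)$ of $0$ or of $1$. So the real is not Church stochastic. By inserting the remaining positions into this enumeration sufficiently sparsely, we obtain a computable permutation showing that it has no intrinsic density in $(0,1)$.

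\begin{claim}\label{clm:block}
If $p$ extends $p_0$ and $\Gamma$ is total on $[p]$, then $p$ has an extension $p'$ such that $\Gamma^f$ is blockwise constant for all $f\in[p']$.
\end{claim}
\begin{proof}
Let $p=(\sigma,T,B)$, where $T$ is exactly $j$-bushy above $\sigma$. We may assume that $\Gamma$ is total on $[T]$. We build finite trees $S_i\subseteq T$ with all leaves at level $\ell_i$. Let $S_0$ consist of the initial segments of $\sigma$.

Given $S_i$, let $k=j(\ell_i)$ and $M=M_i$. Extend $S_i$ within $T$, with exactly $k$-fold branching, to a level $\ell>\ell_i$ such that $j(\ell)\ge4^Mk$. Let $L$ be the set of leaves. For $\rho\in L$, say that a finite set $F\subseteq\omega$ is \emph{good for $\rho$} if
\[ \{\tau\in T:\Gamma^\tau\text{ is defined and constant on }F\} \]
is $k$-big above $\rho$. This is a $\Sigma^0_1$ property.

For each $\rho\in L$, every set $G$ of size $2M$ has a subset of size $M$ that is good for $\rho$. Indeed, take a level of $T$ beyond $\ell$ at which $\Gamma$ has converged on all of $G$. This level is $4^Mk$-big above $\rho$. For each string $\tau$ on it, $\Gamma^\tau$ is constant on some $M$-element subset of $G$. There are at most $4^M$ such subsets, so (c) applies.

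Color each $M$-element set $F$ by $\{\rho\in L:F\text{ is good for }\rho\}$. By Ramsey's theorem there is an infinite homogeneous set, and by the previous paragraph its color is $L$. So we can effectively find a set $F_i$ of size $M$, beyond the sets already chosen, that is good for every $\rho\in L$. Above each $\rho$, take an exactly $k$-bushy tree witnessing this. Extend these trees within $T$, with exactly $k$-fold branching, to a common level $\ell_{i+1}$. The result is $S_{i+1}$.

Let $S=\bigcup_iS_i$. Put $j'(n)=j(\ell_i)$ for $\ell_i\le n<\ell_{i+1}$, and $j'(n)=j(n)$ for $n<|\sigma|$. Then $j'$ is an order function, $S$ is computable and exactly $j'$-bushy above $\sigma$, and $j'(|\sigma|)=j(|\sigma|)$. So $p'=(\sigma,S,B\cap S)$ is the required condition.
\end{proof}

Starting from $p_0$, treat each functional in turn by (b) and, when it is total, by Claim~\ref{clm:block}. Any $f$ in the intersection of the resulting compact sets is as required.
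\end{proof}

Schnorr random reals have intrinsic density $1/2$, and by Astor's theorem \cite{Astor2}, a real of intrinsic density $1/2$ is high or computes a $\DNC$ function. Theorems~\ref{thm:main} and~\ref{thm:dnc} show that neither implication can be reversed, even in the Turing degrees.

\begin{corollary}
The class of degrees that compute a real of intrinsic density $1/2$ properly contains the class of degrees that compute a Schnorr random real. It is properly contained in the class of degrees that are high or compute a $\DNC$ function.
\end{corollary}

\subsection{Two questions}

In Theorem~\ref{thm:main}, the random real that approximates a subsequence depends on $\theta$. Theorem~\ref{thm:sharp} does not rule out a single approximation whose error is $o(\sqrt n)$ at a noncomputable rate.

\begin{question}
Can $X$ in Theorem~\ref{thm:main} be chosen so that each selected subsequence $Z$ satisfies $d_n(Z,R)=o(\sqrt n)$ for some \ML\ random $R$?
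\end{question}

Our results also do not distinguish the adaptive and nonadaptive forms of stochasticity.

\begin{question}
Does every real of intrinsic density $1/2$ compute a Church stochastic real?
\end{question}

\section{Appendix}

The bound $\theta\sqrt n$ in Theorem~\ref{thm:main} cannot be replaced by a computable function of smaller order. The argument is majority decoding, as in Kjos-Hanssen \cite{KH}. We include it for completeness and do not claim it as new.

\begin{theorem}\label{thm:sharp}
Let $f\colon\omega\to\omega$ be computable, with $\liminf_nf(n)/\sqrt n=0$. If $R$ is \ML\ random and $d_n(Z,R)\le f(n)$ for all sufficiently large $n$, then $Z$ computes a \ML\ random real.
\end{theorem}
\begin{proof}
Let $n_0=0$, and computably choose $n_{k+1}\ge2n_k+2$ such that $f(n_{k+1})+1\le2^{-k}\sqrt{n_{k+1}}$. Choose an interval $I_k\subseteq[n_k,n_{k+1})$ of odd length at least $n_{k+1}/2$. Let $\Phi^Y(k)$ be the majority bit of $Y$ on $I_k$. The functional $\Phi$ is total and preserves $\lambda$, so $\Phi^R$ is \ML\ random.

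Let $D_k$ be the set of reals whose number of ones in $I_k$ is within $f(n_{k+1})$ of $|I_k|/2$. Each value of this number has probability at most $|I_k|^{-1/2}$, so
\[ \lambda(D_k)\le\frac{2f(n_{k+1})+1}{\sqrt{|I_k|}}\le2^{2-k}. \]
Hence $R$ lies in only finitely many $D_k$. It follows that $\Phi^Z$ and $\Phi^R$ differ in only finitely many places, so $\Phi^Z$ is \ML\ random.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Astor1} E.~P. Astor, \emph{Asymptotic density, immunity and randomness}, Computability 4 (2015), 141--158.

\bibitem{Astor2} E.~P. Astor, \emph{The computational content of intrinsic density}, J. Symb. Log. 83 (2018), 817--828.

\bibitem{Church} A.~Church, \emph{On the concept of a random sequence}, Bull. Amer. Math. Soc. 46 (1940), 130--135.

\bibitem{DGJM} R.~G. Downey, N.~Greenberg, C.~G. Jockusch, Jr., and K.~G. Milans, \emph{Binary subtrees with few labeled paths}, Combinatorica 31 (2011), 285--303.

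\bibitem{DH} R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{GM} N.~Greenberg and J.~S. Miller, \emph{Diagonally non-recursive functions and effective Hausdorff dimension}, Bull. Lond. Math. Soc. 43 (2011), 636--654.

\bibitem{JS} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{KM} M.~Khan and J.~S. Miller, \emph{Forcing with bushy trees}, Bull. Symb. Log. 23 (2017), 160--180.

\bibitem{KH} B.~Kjos-Hanssen, \emph{Recovering randomness from an asymptotic Hamming distance}, preprint, 2010.

\bibitem{vanLambalgen} M.~van Lambalgen, \emph{Von Mises' definition of random sequences reconsidered}, J. Symb. Log. 52 (1987), 725--755.

\bibitem{vonMises} R.~von Mises, \emph{Grundlagen der Wahrscheinlichkeitsrechnung}, Math. Z. 5 (1919), 52--99.

\bibitem{NST} A.~Nies, F.~Stephan, and S.~A. Terwijn, \emph{Randomness, relativization and Turing degrees}, J. Symb. Log. 70 (2005), 515--535.

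\bibitem{SV} M.~Santha and U.~V. Vazirani, \emph{Generating quasi-random sequences from semi-random sources}, J. Comput. System Sci. 33 (1986), 75--87.

\bibitem{Shen} A.~Kh. Shen, \emph{On relations between different algorithmic definitions of randomness}, Soviet Math. Dokl. 38 (1989), 316--319.

\bibitem{Ville} J.~Ville, \emph{\'Etude critique de la notion de collectif}, Gauthier-Villars, Paris, 1939.

\bibitem{Vovk} V.~G. Vovk, \emph{The law of the iterated logarithm for random Kolmogorov, or chaotic, sequences}, Theory Probab. Appl. 32 (1987), 413--425.

\end{thebibliography}

\end{document}
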